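\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\wT}{\widetilde{\mathbf{T}}}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{thmlet}{Theorem}
\renewcommand{\thethmlet}{\Alph{thmlet}}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rmkx}[thm]{Remark}
\newenvironment{rmk}{\begin{rmkx}}{\hfill$\Diamond$\end{rmkx}}
\newtheorem{exx}[thm]{Example}
\newenvironment{example}{\begin{exx}}{\hfill$\Diamond$\end{exx}}
\numberwithin{equation}{subsection}

\begin{document}

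\title{Positivity and wall-crossing for ellipsoidal superpotentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Mikhalkin--Siegel recursion for the ellipsoidal superpotential of $\CP^2$ by a formula without signs, valid in every degree and for every ellipsoid. We then determine exactly when the superpotential vanishes, where it jumps, and in which direction. In particular, its conjectured monotonicity holds in degree $d$ if and only if $d\le 13$ or $d\in\{15,16,18\}$. We also prove positivity results for del Pezzo surfaces, and show that positivity fails in dimension six.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Prelude}\label{sec:prelude}

Attach a monomial $z^m$ to each $m=(i,j)\in\Z^2$, and write $|m|=i+j$ and $\pair{(i,j)}{(p,q)}=iq-jp$. For a primitive vector $\ga$, let $K_\ga$ be the substitution $z^m\mapsto z^m(1+z^\ga)^{\pair m\ga}$. With $e_1,e_2$ the standard basis, put
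\[
W_0=z^{-e_1}+z^{-e_2}+z^{(1,1)},\qquad W_1=K_{(2,1)}W_0,\qquad W_2=K_{(5,1)}W_1 .
\]

\begin{example}
All three are Laurent polynomials beginning with $z^{-e_1}+z^{-e_2}$. Their terms with $|m|=3d-1$ for $1\le d\le 6$ are:
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|c|c|c|c}
$d$&1&2&3&4&5&6\\ \hline
$W_0$&$z^{(1,1)}$&0&0&0&0&0\\
$W_1$&$2z^{(2,0)}$&$z^{(4,1)}$&0&0&0&0\\
$W_2$&$2z^{(2,0)}$&$5z^{(5,0)}$&$4z^{(7,1)}$&$10z^{(10,1)}$&$2z^{(12,2)}$&$10z^{(15,2)}$
\end{tabular}
\end{center}
\end{example}

These coefficients are counts of degree $d$ planes in the complement of a small ellipsoid of eccentricity $a$ in $\CP^2$, for $a$ in $(\frac12,2)$, $(2,5)$ and $(5,\frac{13}2)$ respectively. We will continue the table to all $a$, including the range in which the substitutions occur densely. Since the exponent $\pair m\ga$ takes both signs, it is not evident that the coefficients stay nonnegative. We will see that they do, but that they can decrease.

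\subsection{Setup and motivation}

For irrational $a>0$ and $k\in\Z_{\ge0}$, let $\Ga^a_k$ be the unique lattice point $(i,j)$ with $i+j=k$ and $-1<i-aj<a$. Let $M$ be a closed symplectic four-manifold and $A\in H_2(M)$ a class with $c_1(A)\ge2$. The {\bf ellipsoidal superpotential} $\T^a_{M,A}$ of Mikhalkin and Siegel \cite{MS} counts rigid pseudoholomorphic planes of class $A$ in the completed complement of a small ellipsoid $E(\varepsilon,\varepsilon a)$. If $\Ga^a_{c_1(A)-1}=(i,j)$, the asymptotic Reeb orbit has multiplicity $i$ when $i>aj$ and multiplicity $j$ when $i<aj$. The product of $\T^a_{M,A}$ with this multiplicity is denoted by $\wT^a_{M,A}$.

The main theorem of \cite[\S6]{MS} is the recursion
\begin{equation}\label{eq:rec}
\sum_{k\ge1}\ \sum_{A_1+\dots+A_k=A}\frac{\wT^a_{M,A_1}\cdots\wT^a_{M,A_k}}{k!\,\big(\sum_s\Ga^a_{c_1(A_s)-1}\big)!}=N_{M,A}.
\end{equation}
Here $(i,j)!=i!\,j!$, each $A_s$ has $c_1(A_s)\ge2$, and $N_{M,A}$ is the genus zero Gromov--Witten invariant $\langle\psi^{c_1(A)-2}pt\rangle_A$. For $M=\CP^2$ and $A$ of degree $d$ we have $N_{M,A}=(d!)^{-3}$, and we write $\T^a_d$ and $\wT^a_d$. These are step functions of $a$. At a rational number $a$, the symbols $a^\pm$ denote one-sided limits.

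Our results are unconditional statements about the numbers defined by \eqref{eq:rec}. Their interpretation as curve counts rests on \cite{MS}, and shares the foundational assumptions on symplectic field theory made there.

A nonzero value of $\T^a_d$ obstructs stabilized symplectic embeddings, and in many cases detects a cuspidal rational curve. However, solving \eqref{eq:rec} produces large cancellations, as does Siegel's tree formula \cite{Sie}. Three problems are therefore raised in \cite[\S1.2, \S1.3, \S7.1]{MS}: to decide when $\T^a_d\neq0$, to locate the jumps of $\wT^a_d$, and to prove the conjecture that $\T^a_d$ is nondecreasing in $a>1$.

The strongest earlier results are due to McDuff and Siegel, and concern $a=(p/q)^\pm$ with $p,q$ coprime and $p+q=c_1(A)$. In that case they prove that $\T^a_{M,A}$ is a nonnegative integer \cite{McS1}. For $\CP^2$ they decide when it is nonzero \cite{McS2}, which solves the stabilized embedding problem for the four-ball. Their proof constructs curves relative to a nodal cubic from the scattering diagram of the $3$-Kronecker quiver. For each $d$ these results cover finitely many values of $a$. To our knowledge, the first problem for general $(d,a)$ and the other two problems have remained open.

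\subsection{Main results}

\subsubsection{A positive formula}
The {\bf ratio} of $(p,q)\in\Z^2_{\ge1}$ is $p/q$. Let $m=(i,j)=\Ga^a_k$ with $k\ge1$. An {\bf $a$-chain} to $m$ is a sequence of lattice points $m_0,\dots,m_s=m$ whose steps $\de_t=m_t-m_{t-1}$ lie in $\Z^2_{\ge1}$ and have ratios $b_t$ satisfying
\[
\begin{array}{lll}
m_0=-e_2,& b_1<\dots<b_s<a &\quad\text{if } i>aj,\\
m_0=-e_1,& b_1>\dots>b_s>a &\quad\text{if } i<aj.
\end{array}
\]
Let $\bar\de_t$ be the primitive vector along $\de_t$, and let $[z^\de]F$ denote the coefficient of $z^\de$ in $F$.

\begin{thmlet}[proved in \S\ref{sec:P2}]\label{thm:A}
There are integers $\mu_\de\ge0$, indexed by $\de\in\Z^2_{\ge1}$, with the following property. Let $f_b$ be the product of $(1+z^\de)^{\mu_\de}$ over all $\de$ of ratio $b$. Then for all $d\ge1$ and all irrational $a>0$,
\begin{equation}\label{eq:chain}
\wT^a_d=\sum_{a\text{-chains}}\ \prod_{t=1}^s\,[z^{\de_t}]\,f_{b_t}^{\,|\pair{m_t}{\bar\de_t}|},
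\end{equation}
summed over the $a$-chains to $\Ga^a_{3d-1}$. In particular, $\wT^a_d$ is a nonnegative integer.
\end{thmlet}

The $\mu_\de$ are determined by the fixed point equation \eqref{eq:fixed}, whose iteration also involves no cancellation. By contrast, $\T^a_d$ need not be an integer.

\subsubsection{Nonvanishing}
Define $g_k$ for $k\in\Z$ by $g_{-1}=g_0=1$ and $g_{k+1}=3g_k-g_{k-1}$, and put $\beta_k=g_{k+1}/g_{k-1}$. The sequence $\dots,\frac15,\frac12,2,5,\frac{13}2,\frac{34}5,\frac{89}{13},\dots$ of the $\beta_k$ increases from $\tau^{-4}$ to $\tau^4$, where $\tau=\frac{1+\sqrt5}2$.

\begin{thmlet}[proved in \S\ref{sec:nonvan}]\label{thm:B}
Let $d\ge1$ and let $a>0$ be irrational.
\begin{enumerate}
\item If $a\ge\tau^4$ or $a\le\tau^{-4}$, then $\T^a_d>0$.
\item If $\beta_{k-1}<a<\beta_k$, then $\T^a_d>0$ if and only if $\Ga^a_{3d-1}$ lies in the closed triangle with vertices $-e_1$, $-e_2$ and $(g_k^2,g_{k-1}^2)$.
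\end{enumerate}
\end{thmlet}

\subsubsection{Jumps and monotonicity}

\begin{thmlet}[proved in \S\ref{sec:jump}]\label{thm:C}
Let $a>1$ be rational, write $\frac{a+1}3=\frac{d_0}{q_0}$ in lowest terms, and let $\rho\in\{0,\dots,d_0-1\}$ be the residue of $dq_0$ modulo $d_0$. Then $\wT^{a^-}_d\ne\wT^{a^+}_d$ if and only if $d_0\le d$, $3\rho\ne q_0$, and one of the following holds:
\begin{enumerate}
\item $a>\tau^4$;
\item $a=\beta_k$ for some $k$, and $\wT^{a^-}_d,\wT^{a^+}_d$ are not both zero.
\end{enumerate}
Such a jump is downward if and only if $0<3\rho<q_0$.
\end{thmlet}

The second alternative is made explicit by Theorem~\ref{thm:B}.

\begin{thmlet}[proved in \S\ref{sec:mono}]\label{thm:D}
The function $a\mapsto\T^a_d$ is nondecreasing for $a>1$ if and only if $d\le13$ or $d\in\{15,16,18\}$.
\end{thmlet}

For instance, $\T^a_{14}$ drops from $392/5$ to $68$ at $a=29/4$. A nonzero count can even drop to zero (see \S\ref{sec:examples}).

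\subsubsection{Other targets}

\begin{thmlet}[proved in \S\ref{sec:dP}]\label{thm:E}
Let $M$ be a del Pezzo surface. For all $k\ge2$ and all irrational $a>0$, the sum $\sum_{c_1(A)=k}\wT^a_{M,A}$ is a nonnegative integer. If $M$ is toric, then so is each $\wT^a_{M,A}$.
\end{thmlet}

We do not prove positivity class by class for other four-manifolds. In dimension six it is false, as is integrality (Example~\ref{ex:P3}).

\begin{rmk}
Several ideas are borrowed. Descendants appear as periods of Laurent polynomials in \cite{Giv,CCGK,Ton}, and \cite[\S5.4]{MS} contains an infinitesimal form of the invariance of periods. The $W_k$ are familiar mutations of the mirror of $\CP^2$ \cite{GU,Via}. Our $a$-chains are broken lines in the sense of \cite{CPS}. Equation \eqref{eq:fixed} is modeled on the translation symmetry of the scattering diagram of $\CP^2$ relative to a smooth cubic \cite{CPS,Bou}, whose potential is computed in \cite{GRZ}. The use of the Kronecker diagram to prove nonvanishing is due to \cite{McS2}. The two facts about scattering that we use without proof are stated in Theorem~\ref{thm:cited}.
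\end{rmk}

\section{Potentials and wall-crossing}

In this section we restate \eqref{eq:rec} as a normal form problem, and introduce the group which solves it. Throughout, $H$ is an abelian group written multiplicatively, and coefficients lie in $\Q[H]$. For $\CP^2$ we take $H$ to be trivial.

\subsection{Periods}

A {\bf potential} is a series $V=z^{-e_1}+z^{-e_2}+\sum_{|m|\ge0}c_mz^m$ with finitely many terms for each value of $|m|$. The {\bf periods} of a potential or of a Laurent polynomial $V$ are $\pi_k(V)=\frac1{k!}[z^0]V^k$ for $k\ge1$. Put
\[
\ell_a(i,j)=i-aj,\qquad S_a=\{m:-1\le\ell_a(m)\le a\}.
\]
For irrational $a$, the lattice points of $S_a$ with $|m|\ge-1$ are $-e_1$, $-e_2$ and the $\Ga^a_k$.

\begin{lemma}\label{lem:normal}
For irrational $a>0$, there is exactly one potential supported in $S_a$ with any prescribed periods. If $M$ is a del Pezzo surface and $H=\{t^A:A\in H_2(M)\}$, the one with periods $\pi_1=0$ and $\pi_k=\sum_{c_1(A)=k}N_{M,A}t^A$ for $k\ge2$ is
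\[
W^a=z^{-e_1}+z^{-e_2}+\sum_A\wT^a_{M,A}\,t^Az^{\Ga^a_{c_1(A)-1}}.
\]
\end{lemma}
\begin{proof}
Let $V=z^{-e_1}+z^{-e_2}+\sum_{n\ge0}c_nz^{\Ga^a_n}$. A constant monomial in $V^k$ uses $r$ terms of the sum, whose exponents add up to some $(i,j)$, together with $i$ copies of $z^{-e_1}$ and $j$ copies of $z^{-e_2}$. Therefore
\[
\pi_k(V)=\sum_{r\ge1}\ \sum_{(n_1+1)+\dots+(n_r+1)=k}\frac{c_{n_1}\cdots c_{n_r}}{r!\,(\sum_s\Ga^a_{n_s})!}.
\]
This equals $c_{k-1}/(\Ga^a_{k-1})!$ plus a polynomial in $c_0,\dots,c_{k-2}$, which gives the first claim. The second claim is now \eqref{eq:rec}.
\end{proof}

\subsection{The tropical vertex group}

We recall the group of \cite{KS,GPS}. Let $C\subset\R^2$ be a closed, strictly convex rational cone, and consider the ring of series supported in finitely many translates of $C$. Each nonzero $\de\in C\cap\Z^2$ gives a derivation $\partial_\de z^m=\pair m\de z^{m+\de}$, and $[\partial_\de,\partial_{\de'}]=\pair{\de'}\de\partial_{\de+\de'}$.

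For a subset $D\subset C\setminus\{0\}$ closed under addition, let $G(D)$ be the group of ring automorphisms $\exp(\sum_{\de\in D}b_\de\partial_\de)$ with $b_\de\in\Q[H]$. We abbreviate $G(C\setminus\{0\})$ to $G(C)$. An element of $G(D)$ changes $z^m$ by terms with exponents in $m+D$. No $\partial_\de F$ has a constant term, so \emph{these groups preserve periods}.

The elements attached to the ray through a primitive vector $\ga$ are
\[
\theta_{\ga,f}(z^m)=z^mf^{\pair m\ga},\qquad f\in1+z^\ga\Q[H][[z^\ga]].
\]
Working order by order, every $\Theta\in G(C)$ has a unique {\bf ordered factorization} $\Theta=\prod\theta_{\ga,f_\ga}$, in which the factor of $\ga'$ stands to the left of that of $\ga$ whenever $\pair{\ga'}\ga>0$. In the first quadrant this means that smaller ratios act first. Each {\bf wall function} $f_\ga$ is uniquely a product of factors $(1+cz^\de)^{\mu_{c,\de}}$, with $c\in H$, $\de\in\Z_{\ge1}\ga$ and {\bf multiplicities} $\mu_{c,\de}\in\Q$.

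If a linear function $\phi$ is nonnegative on $C$, then the subgroup $G(\{\phi>N\})$ is normal. The multiplicities with $\phi(\de)\le N$ depend only on the class of $\Theta$ modulo this subgroup.

\begin{lemma}\label{lem:trunc}
Let $0\neq-v\in C$ and $\Psi\in G(C)$. Let $\Psi^+$ be the part of the ordered factorization of $\Psi$ with $\pair\ga v>0$. If $\Psi V$ is supported in the half-plane $\{\pair mv\le0\}$, then so is $\Psi^+V$.
\end{lemma}
\begin{proof}
We have $\Psi=\Psi^-\Psi^+$, where $\Psi^-$ is the product of the factors with $\pair\ga v\le0$. The inverse of $\Psi^-$ preserves the property of being supported in the half-plane.
\end{proof}

\subsection{Positive elements}

We call $\Theta$ {\bf positive} if all its multiplicities are nonnegative integers. The basic examples are the {\bf letters} $K_{c,\de}=\theta_{\ga,1+cz^\de}$, where $\ga$ is the primitive vector along $\de$. We omit $c$ from the notation when $c=1$.

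\begin{thm}\label{thm:cited}
Suppose that $\pair{\de'}\de>0$.
\begin{enumerate}
\item {\rm\cite[Prop.~C.13]{GHKK}} The product $K_{c,\de}K_{c',\de'}$ is positive. Its ordered factorization is $K_{c',\de'}\,\Psi\,K_{c,\de}$, where $\Psi$ is a product of letters with exponents in $\Z_{\ge1}\de+\Z_{\ge1}\de'$.
\item {\rm\cite[Thm.~1(a)]{GL}} If $\de,\de'$ are primitive and $\pair{\de'}\de=3$, then $u\de+u'\de'$ has nonzero multiplicity in $K_\de K_{\de'}$ for all $u,u'\in\Z_{\ge1}$ with $u^2+u'^2<3uu'$.
\end{enumerate}
\end{thm}

Part (2) is the case $\mu=\nu=3$ of the cited theorem, after the change of lattice described in \cite[\S1.2]{GL}; see also \cite{GP}. As a check on conventions, $K_{e_2}K_{e_1}=K_{e_1}K_{(1,1)}K_{e_2}$.

\begin{lemma}\label{lem:sort}
If $\Theta_1,\Theta_2\in G(C)$ are positive, then so is $\Theta_1\Theta_2$. Each of its multiplicities is at least the sum of the corresponding multiplicities of $\Theta_1$ and $\Theta_2$.
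\end{lemma}
\begin{proof}
Fix an integral linear function $\phi>0$ on $C\setminus\{0\}$, and work modulo $G(\{\phi>N\})$. Then $\Theta_1\Theta_2$ is a finite word in letters with $\phi\le N$. Call a pair of letters in the wrong order an inversion, and give it the weight $\phi(\de)+\phi(\de')$.

If there is an inversion, then there is one between adjacent letters, say of weight $w$. Rewrite this pair using Theorem~\ref{thm:cited}(1). This keeps all old letters and removes one inversion of weight $w$. The new letters have $\phi\ge w$, so all new inversions have weight greater than $w$. The list of the numbers of inversions of weights $2,3,\dots,2N$ thus decreases lexicographically. The process ends in an ordered word containing all the original letters.
\end{proof}

\section{Derivation of the positive formula}

The main step is Proposition~\ref{prop:normalizer}. We attach an element of the tropical vertex group to each vertex of a suitable polygon, and show that it arises from the element at the next vertex by an operation which preserves positivity.

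\subsection{Admissible Laurent polynomials}

Let $W$ be a Laurent polynomial whose Newton polygon contains $0$ in its interior, and whose vertex coefficients lie in $H$. For a vertex $v$, let $v'$ be the next vertex clockwise, and let $\ga_v$ be the primitive vector pointing from $v$ to $v'$. The {\bf height} of this edge is $h_v=\pair{\ga_v}v>0$.

\begin{definition}
We call $W$ {\bf admissible} if for each vertex $v$ there are $n\ge1$ and $c_1,\dots,c_n\in H$ such that
\begin{itemize}
\item $v'-v=nh_v\ga_v$;
\item for each $h\ge1$, the part of $W$ on the line $\pair m{\ga_v}=-h$ is divisible by $F_v^h$, where $F_v=\prod_{s=1}^n(1+c_sz^{\ga_v})$.
\end{itemize}
\end{definition}

This is a form of maximal mutability \cite{ACC}, and it is invariant under $GL_2(\Z)$. Let $C_v$ be the tangent cone of the polygon at $v$, which contains $-v$ in its interior. Put
\[
D_v=\{\de\in C_v:\pair\de v>0\}=\{\de:\pair\de{\ga_v}\ge0,\ \pair\de v>0\}.
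\]

There is a unique $\Theta_v\in G(D_v)$ such that $\Theta_vW$ is supported in $\{\pair mv\le0\}$. Indeed, $W$ is supported in $v+C_v$, so we must remove the terms $z^{v+\de}$ with $\de\in D_v$. Grade $C_v$ by a positive linear function. Adding $b\,\partial_\de$ to $\log\Theta_v$ changes the coefficient of $z^{v+\de}$ by $b\pair v\de$ times a unit, and otherwise affects only terms of higher grade. As $\pair v\de\ne0$, the coefficients $b$ are determined one after another. We call $\Theta_v$ the {\bf normalizer} at $v$.

\begin{prop}\label{prop:normalizer}
If $W$ is admissible, then every normalizer $\Theta_v$ is positive.
\end{prop}
\begin{proof}
Fix $v$ and write $\ga=\ga_v$. Put
\[
\theta=\prod_sK_{c_s,\ga},\qquad \bar\theta=\prod_sK_{c_s^{-1},-\ga},\qquad Lm=m+n\pair m\ga\ga .
\]
Then $L\in SL_2(\Z)$, $L\ga=\ga$ and $Lv'=v$. We also write $L$ for the monomial substitution $z^m\mapsto(c_1\cdots c_n)^{\pair m\ga}z^{Lm}$. Conjugation by $L$ takes letters to letters and preserves positivity.

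\emph{Step 1: a relation between $\Theta_v$ and $\Theta_{v'}$.} By admissibility, $\widetilde W=\theta W$ is a Laurent polynomial. The identity $1+cz^\ga=cz^\ga(1+c^{-1}z^{-\ga})$ gives $\bar\theta\,\widetilde W=LW$. The cone $LC_{v'}$ is spanned by $L\ga_{v'}$ and $-\ga$, so we may form
\[
\Psi=(L\Theta_{v'}L^{-1})\,\bar\theta\in G(LC_{v'}).
\]
The series $\Psi\widetilde W=L\Theta_{v'}W$ is supported in $\{\pair mv\le0\}$. By Lemma~\ref{lem:trunc}, the same holds for $\Psi^+\widetilde W$, where $\Psi^+\in G(LD_{v'})$.

Put $\phi_v(\de)=\pair\de{\ga_v}/h_v$. The vectors $\ga/h_v$ and $L\ga_{v'}/h_{v'}$ have the same pairing with $v$, so their difference is a multiple $\epsilon_vv$. Pairing with $\ga$ gives $\epsilon_v=\pair{\ga_{v'}}\ga/(h_vh_{v'})$, which is positive by convexity. For lattice points $\de\in D_{v'}$ we obtain
\begin{equation}\label{eq:gain}
\phi_v(L\de)=\phi_{v'}(\de)+\epsilon_v\pair\de{v'}\ge\phi_{v'}(\de)+\epsilon_v .
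\end{equation}
In particular $LD_{v'}\subset D_v$, and $\phi_v\ge0$ on $LC_{v'}$. Thus $\Psi^+\theta$ lies in $G(D_v)$, and uniqueness of the normalizer gives
\begin{equation}\label{eq:step}
\Theta_v=\big(L\Theta_{v'}L^{-1}\,\bar\theta\big)^+\,\theta .
\end{equation}
The right side is ordered, because $\ga$ spans the boundary ray of $D_v$ that acts first.

\emph{Step 2: induction.} Let $\epsilon=\min_v\epsilon_v$. Suppose that, for every $v$, the multiplicities of $\Theta_v$ with $\phi_v\le N$ are nonnegative integers. This is vacuous for $N<0$. Then $\Theta_{v'}$ agrees with a positive element modulo $G(D_{v'}\cap\{\phi_{v'}>N\})$. By \eqref{eq:gain}, $L\Theta_{v'}L^{-1}$ agrees with a positive element modulo the normal subgroup $G(\{\phi_v>N+\epsilon\})$ of $G(LC_{v'})$. By Lemma~\ref{lem:sort}, so does $\Psi$. Now \eqref{eq:step} gives the hypothesis for $N+\epsilon$.
\end{proof}

\subsection{From normalizers to superpotentials}

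Put $\xi=(1,-1)$, and let $\iota$ be the reflection $(i,j)\mapsto(j,i)$.

\begin{thm}\label{thm:general}
Let $W$ be admissible and supported in $\{|m|\ge-1\}$, and suppose that its part on the line $|m|=-1$ is $z^{-e_1}(1+z^\xi)^n$. For irrational $a>0$, let $V^a$ be the potential supported in $S_a$ with the same periods as $W$. Then there is a positive element of $G(\R^2_{>0})$ whose wall functions $f_b$, indexed by the ratio $b$, satisfy the following.
\begin{enumerate}
\item If $\ga$ is primitive of ratio $b$, then $V^{b^+}=\theta_{\ga,f_b}V^{b^-}$.
\item For $m=\Ga^a_k$ with $k\ge1$, the coefficient $[z^m]V^a$ is the sum \eqref{eq:chain} over the $a$-chains to $m$.
\end{enumerate}
\end{thm}
\begin{proof}
\emph{Step 1: two normalizations.} The substitution $K_\xi^{1-n}$ multiplies the part of $W$ with $|m|=k$ by $(1+z^\xi)^{(n-1)k}$. So $V=K_\xi^{1-n}W$ is a Laurent polynomial and a potential, and it has the same periods as $W$.

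Take $v=-e_1$, for which $\pair mv=j$ and $\xi\in C_v$. Put $\Theta_+=(\Theta_vK_\xi^{n-1})^+\in G(D_v)$. This is positive by Proposition~\ref{prop:normalizer} and Lemma~\ref{lem:sort}. By Lemma~\ref{lem:trunc}, $\Theta_+V$ is supported in $\{j\le0\}$. Note that $|\de|>0$ on $\overline{D_v}\setminus\{0\}$.

The polynomial $K_\xi^{n-1}\iota V$ is the image of $W$ under $m\mapsto\iota m-(n-1)|m|\xi$, so it also satisfies our hypotheses. Apply the previous paragraph to it, and conjugate by $\iota$. We obtain $\Theta_-$ such that $\Theta_-V$ is supported in $\{i\le0\}$. Since $\iota K_{c,\de}\iota=K_{c,\iota\de}^{-1}$, the element $\Theta_-^{-1}$ is positive.

\emph{Step 2: interpolation.} Both $\Theta_\pm$ lie in $G(C)$ for a cone $C$ which contains the first quadrant and has $|\de|>0$ on $C\setminus\{0\}$. This group takes potentials to potentials, and $\Theta_+\Theta_-^{-1}$ is positive. Split the ordered factorization as $\Theta_+\Theta_-^{-1}=U'UU''$, according to whether the ray $(p,q)$ has $q\le0$, has $p,q>0$, or has $p\le0$. Let $f_b$ be the wall functions of $U$. The potentials
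\[
V^0=U''\Theta_-V,\qquad V^\infty=(U')^{-1}\Theta_+V
\]
are supported in $\{i\le0\}$ and $\{j\le0\}$ respectively, and $UV^0=V^\infty$.

For irrational $a$, write $U=U_{>a}U_{<a}$ according to ratio, and consider
\begin{equation}\label{eq:twosides}
U_{<a}V^0=U_{>a}^{-1}V^\infty .
\end{equation}
Every term of $V^0$ other than $z^{-e_2}$ has $\ell_a\le0$, while $\ell_a(-e_2)=a$. Since $U_{<a}$ only lowers $\ell_a$, the left side is supported in $\{\ell_a\le a\}$. Likewise every term of $V^\infty$ other than $z^{-e_1}$ has $\ell_a\ge0$, and the right side is supported in $\{\ell_a\ge-1\}$. So \eqref{eq:twosides} is a potential supported in $S_a$ with the periods of $W$, and it equals $V^a$. This proves (1).

\emph{Step 3: chains.} Suppose that $\ell_a(m)>0$. Only the term $z^{-e_2}$ of $V^0$ can then contribute to $z^m$. Expanding $U_{<a}z^{-e_2}$ one factor at a time gives a sum over $a$-chains, in which step $t$ has weight $[z^{\de_t}]f_{b_t}^h$ with $h=\pair{m_{t-1}}{\bar\de_t}=\pair{m_t}{\bar\de_t}$.

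It remains to check that $h>0$, or equivalently that $\ell_{b_t}(m_t)>0$. Each step lowers $\ell_a$, so $\ell_a(m_t)\ge\ell_a(m)>0$. For $t\ge1$ the second coordinate of $m_t$ is nonnegative, so $\ell_{b_t}(m_t)\ge\ell_a(m_t)$. This proves (2) in the present case. The case $\ell_a(m)<0$ follows in the same way from $U_{>a}^{-1}z^{-e_1}$.
\end{proof}

\begin{cor}\label{cor:edge}
Let $\ga=(p,q)$ be primitive of ratio $b$. The part of $V^{b^-}$ on the line $\pair m\ga=-q$ is $z^{-e_1}f_b^q$. The part of $V^{b^+}$ on the line $\pair m\ga=p$ is $z^{-e_2}f_b^p$.
\end{cor}
\begin{proof}
For $r\ge1$, the point $-e_1+r\ga$ lies outside $S_a$ when $a>b$. So the part of $V^{b^+}$ on the first line is $z^{-e_1}$, and we apply Theorem~\ref{thm:general}(1). The second claim is symmetric.
\end{proof}

\subsection{The projective plane}\label{sec:P2}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The polynomial $W_0$ of \S\ref{sec:prelude} is admissible, with all edges of height and length one. Its nonzero periods are $\pi_{3d}=(d!)^{-3}$. By Lemma~\ref{lem:normal} (with $t=1$), Theorem~\ref{thm:general} applies with
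\[
V^a=W^a=z^{-e_1}+z^{-e_2}+\sum_{d\ge1}\wT^a_d\,z^{\Ga^a_{3d-1}}.\qedhere
\]
\end{proof}

We now identify the multiplicities. Let $\Theta$ be the normalizer of $W_0$ at $-e_1$. All its rays have ratio at least $2$. In the proof of Theorem~\ref{thm:general} we have $\Theta_+=\Theta$ and $\Theta_-=\iota\Theta\iota$, so the product $\Theta_+\Theta_-^{-1}$ is already ordered. Hence the $\mu_\de$ for $\de$ of ratio at least $1$ are the multiplicities of $\Theta$, and $\mu_{\iota\de}=\mu_\de$.

The rotation $(i,j)\mapsto(j-i,-i)$ preserves $W_0$ and takes $v=-e_1$ to $v'=(1,1)$. Following it by $L$ gives the shear $\sigma(p,q)=(p+3q,q)$. So \eqref{eq:step} becomes
\begin{equation}\label{eq:fixed}
\Theta=\big(\sigma\Theta\sigma^{-1}\,K_{(-2,-1)}\big)^+K_{(2,1)},
\end{equation}
where $+$ keeps the rays $(p,q)$ with $q>0$. By \eqref{eq:gain}, iterating \eqref{eq:fixed} from the identity converges to $\Theta$. Each iteration is the sorting process of Lemma~\ref{lem:sort}, which never cancels a letter.

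Finally, $W^{1/a}=\iota W^a$ by Lemma~\ref{lem:normal}. By Corollary~\ref{cor:edge}, each $f_b$ is supported in the lattice $\Lambda=\{\de:|\de|\in3\Z\}$.

\subsection{Del Pezzo surfaces}\label{sec:dP}

\begin{proof}[Proof of Theorem~\ref{thm:E}]
Suppose first that $M$ is toric, and choose coordinates in which $-e_1,-e_2$ are adjacent generators of its fan. Every other generator $w=(i,j)$ gives a relation $w+i(-e_1)+j(-e_2)=0$, and hence a class $B_w\in H_2(M)$. Put $W=z^{-e_1}+z^{-e_2}+\sum_wt^{B_w}z^w$. All edges have height and length one, so $W$ is admissible.

By Givental's theorem \cite{Giv}, $N_{M,A}=\prod_D1/(A\cdot D)!$ if $A$ meets every toric divisor $D$ nonnegatively, and $N_{M,A}=0$ otherwise. By the multinomial theorem, $W$ therefore has the periods in Lemma~\ref{lem:normal}. Now apply Theorem~\ref{thm:general}(2).

For the remaining surfaces, of degrees $5,4,3,2,1$, we set $t=1$ and use
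\begin{gather*}
(1+X+Y)(1+X^{-1})(1+Y^{-1})-3,\qquad \frac{(1+X)^2(1+Y)^2}{XY}-4,\\
\frac{(1+X+Y)^3}{XY}-6,\qquad\frac{(1+X+Y)^4}{XY}-12,\qquad\frac{(1+X+Y)^6}{XY^2}-60 .
\end{gather*}
These standard mirrors have periods $\pi_1=0$ and $\pi_k=\sum_{c_1(A)=k}N_{M,A}$; see \cite{CCGK}, or \cite{PT} together with \cite[Thm.~1.1]{Ton}.

All their edges have binomial coefficients, so edges of height one satisfy the admissibility condition. The only other edges are one of height $2$ and length $4$ in degree $2$, and two of length $6$ and heights $2,3$ in degree $1$. For these, the required divisibility is seen by expanding the numerator in powers of $Y$ or of $X+Y$. Each polygon has an edge of height one, so Theorem~\ref{thm:general} applies after a change of basis.
\end{proof}

\section{Nonvanishing}

From now on $M=\CP^2$. We first find all ratios $b$ with $f_b\ne1$.

\subsection{Beyond the accumulation point}

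\begin{prop}\label{prop:dense}
If $\de\in\Lambda\cap\Z^2_{\ge1}$ has ratio $b\notin[\tau^{-4},\tau^4]$, then $\mu_\de\ge1$. Hence $[z^\de]f_b^h>0$ for all $h\ge1$.
\end{prop}
\begin{proof}
By symmetry we may assume that $b>\tau^4$. By \eqref{eq:fixed}, $\Theta=\Theta'K_{(2,1)}$ with $\Theta'$ positive. Therefore
\[
\sigma\Theta\sigma^{-1}K_{(-2,-1)}=(\sigma\Theta'\sigma^{-1})\cdot\big(K_{(5,1)}K_{(-2,-1)}\big).
\]
By \eqref{eq:fixed} and Lemma~\ref{lem:sort}, $\mu_\de$ is at least the multiplicity of $\de$ in $K_{(5,1)}K_{(-2,-1)}$.

Write $\de=(p,q)=u(5,1)+u'(-2,-1)$. Then $u=\frac{p-2q}3$ and $u'=\frac{p-5q}3$ are positive integers, and
\[
9(u^2+u'^2-3uu')=-(p^2-7pq+q^2)<0 .
\]
As $\pair{(-2,-1)}{(5,1)}=3$, Theorem~\ref{thm:cited}(2) applies.
\end{proof}

\subsection{The staircase}

Put $\ga_k=(g_{k+1},g_{k-1})$. These vectors are primitive of ratio $\beta_k$, and they satisfy $\ga_{k+1}=3\ga_k-\ga_{k-1}$ and $\pair{\ga_{k+1}}{\ga_k}=3$. So $\ga_k,\ga_{k+1}$ is a basis of $\Lambda$. We also have $g_{k+1}g_{k-1}=g_k^2+1$.

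Let $P_k$ be the set of points of $-e_1+\Lambda$ in the triangle of Theorem~\ref{thm:B}. This triangle is cut out by
\[
|m|\ge-1,\qquad\pair m{\ga_k}\ge-g_{k-1},\qquad\pair m{\ga_{k-1}}\le g_k .
\]
A point $m=(i,j)\in\Z_{\ge0}^2$ equals $\Ga^a_{|m|}$ exactly for $a$ in the interval $I_m=(\frac i{j+1},\frac{i+1}j)$. For such a point in $-e_1+\Lambda$, the inequalities above say that
\begin{equation}\label{eq:interval}
m\in P_k\iff(\beta_{k-1},\beta_k)\subset I_m .
\end{equation}
Note also that $\iota P_k=P_{-k}$.

\begin{prop}\label{prop:stair}
Let $k\in\Z$.
\begin{enumerate}
\item We have $f_{\beta_k}=1+z^{\ga_k}$, and $f_b=1$ for $\beta_{k-1}<b<\beta_k$. On this interval $W^a$ is a fixed Laurent polynomial $W_k$, supported in $P_k$.
\item Every point of $P_k\setminus P_{k+1}$ or of $P_k\setminus P_{k-1}$ has positive coefficient in $W_k$.
\end{enumerate}
\end{prop}
\begin{proof}
By symmetry it suffices to treat the passage from $W_k$ to $W_{k+1}$ for $k\ge0$. Put $W_k=W^{\beta_{k-1}^+}$. We prove by induction that $W_k$ is supported in $P_k$, and that its parts on the two sides of the triangle parallel to $\ga_k$ and $\ga_{k-1}$ are
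\begin{equation}\label{eq:sides}
z^{-e_1}(1+z^{\ga_k})^{g_{k-1}}\qquad\text{and}\qquad z^{-e_2}(1+z^{\ga_{k-1}})^{g_k}.
\end{equation}
For $k=0$ this holds because $W^a$ is the polynomial $W_0$ of \S\ref{sec:prelude} on $(\frac12,2)$, by Lemma~\ref{lem:normal}.

Assume the claim for $k$. For $\beta_{k-1}<a<\beta_k$ we have $P_k\subset S_a$, so $W^a=W_k$ by Lemma~\ref{lem:normal}. Corollary~\ref{cor:edge} and \eqref{eq:sides} then give the wall functions in (1). In particular $W_{k+1}=K_{\ga_k}W_k$.

Use the coordinates $m=-e_1+s\ga_{k+1}+r\ga_k$, and put $h(s)=\pair m{\ga_k}=3s-g_{k-1}$. Within the region $\{0\le s\le g_k,\ |m|\ge-1\}$, which contains both sets, we have
\begin{equation}\label{eq:slices}
P_k=\{r\le-h(s)\},\qquad P_{k+1}=\{r\le0\}.
\end{equation}
The point $(s,-h(s))$ is $-e_2+(g_k-s)\ga_{k-1}$. By \eqref{eq:sides}, the part of $W_k$ on the line with fixed $s$ thus has its top term at $r=-h(s)$, with coefficient $\binom{g_k}s$.

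The part of $W_{k+1}$ on this line is obtained by multiplying by $(1+z^{\ga_k})^{h(s)}$. The result has finitely many terms even when $h(s)<0$. Indeed, its coefficients are nonnegative by Theorem~\ref{thm:A}, so they are then bounded by those of $W_k$. Its top term is therefore at $r=0$, with coefficient $\binom{g_k}s$. This shows that $W_{k+1}$ is supported in $P_{k+1}$ and gives the first half of \eqref{eq:sides} for $k+1$. The second half is Corollary~\ref{cor:edge}.

For (2), a point of $P_k\setminus P_{k+1}$ has $0<r\le-h(s)$. Since $W_k=K_{\ga_k}^{-1}W_{k+1}$, its coefficient in $W_k$ is at least $\binom{g_k}s\binom{-h(s)}r>0$. Similarly, a point of $P_{k+1}\setminus P_k$ has $-h(s)<r\le0$, and its coefficient in $W_{k+1}$ is at least $\binom{g_k}s\binom{h(s)}{r+h(s)}>0$.
\end{proof}

\subsection{Completing the proof}\label{sec:nonvan}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The vanishing statement is Proposition~\ref{prop:stair}(1). For the converse, let $m=(i,j)=\Ga^a_{3d-1}$. Assume that either $a\notin(\tau^{-4},\tau^4)$, or $\beta_{k-1}<a<\beta_k$ and $m\in P_k$. By symmetry we may assume that $i<aj$.

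Put $b=\frac{i+1}j$. As $a'$ increases from $a$ to $b$, the set of $a'$-chains to $m$ shrinks. So $\wT^{a'}_d$ is nonincreasing on $[a,b)$ by Theorem~\ref{thm:A}, and it suffices to show that it is positive somewhere on this interval.

Suppose that $b\notin[\tau^{-4},\tau^4]$. The vector $m+e_1\in\Lambda$ has ratio $b$, so $\wT^{b^-}_d>0$ by Corollary~\ref{cor:edge} and Proposition~\ref{prop:dense}.

Otherwise $\tau^{-4}<b<\tau^4$, and there is a $k$ with $m\in P_k$ and $a<\beta_k$. For $a>\tau^{-4}$ this is our assumption. For $a\le\tau^{-4}$ it follows from \eqref{eq:interval} for any sufficiently negative $k$. Let $l\ge k$ be maximal with $\beta_l\le b$. Then $m\in P_l\setminus P_{l+1}$ by \eqref{eq:interval}. By Proposition~\ref{prop:stair}(2), $\wT_d^{a'}>0$ on $(\beta_{l-1},\beta_l)$, and this interval meets $[a,b)$.
\end{proof}

\section{Jumps}

\subsection{The jump criterion}\label{sec:jump}

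\begin{proof}[Proof of Theorem~\ref{thm:C}]
If $f_a=1$, then $W^{a^-}=W^{a^+}$. By Propositions~\ref{prop:dense} and~\ref{prop:stair}, we may therefore assume that $a>\tau^4$ or $a=\beta_k$.

Let $\ga=(p,q)$ be primitive of ratio $a$. The generator of $\Lambda$ on its ray is $\de=(3d_0-q_0,q_0)$, and $\mu_\de\ge1$. Put $m=\Ga^{a^-}_{3d-1}$. The integer $\pair m\de$ lies in $[-q_0,3d_0-q_0)$ and is congruent to $q_0(3d-1)$ modulo $3d_0$. Hence
\[
\pair m\de=3\rho-q_0 .
\]

\emph{Case 1: $\rho=0$.} Here $d_0$ divides $d$. We have $m=-e_1+r\ga$ and $\Ga^{a^+}_{3d-1}=-e_2+r\ga$ for some $r\ge1$. Write $f_a=F(z^\ga)$. Corollary~\ref{cor:edge} gives $\wT^{a^-}_d=[x^r]F(x)^q$ and $\wT^{a^+}_d=[x^r]F(x)^p$. Since $F$ has nonnegative coefficients, $\frac1n[x^r]F^n=\frac1r[x^{r-1}]F'F^{n-1}$ is nondecreasing in $n\ge1$. As $p>q$, we get
\begin{equation}\label{eq:pathjump}
\tfrac1q\wT^{a^-}_d\le\tfrac1p\wT^{a^+}_d .
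\end{equation}
So there is an upward jump unless both values vanish. By Theorem~\ref{thm:B}, they do not vanish when $a>\tau^4$.

\emph{Case 2: $3\rho=q_0$.} Here $m=\Ga^{a^+}_{3d-1}$ as well, and $\pair m\ga=0$. By Theorem~\ref{thm:general}(1) there is no jump.

\emph{Case 3: $\rho\ne0$ and $3\rho\ne q_0$.} Now $m$ lies in the interior of $S_a$, and $h=\pair m\ga$ has the sign of $3\rho-q_0$. Put $(a',a'')=(a^-,a^+)$ if $h>0$, and $(a',a'')=(a^+,a^-)$ if $h<0$. The points $m-r\de$ also lie in the interior of $S_a$, so they differ from $-e_1$ and $-e_2$. Theorem~\ref{thm:general}(1) then gives
\begin{equation}\label{eq:jump}
\wT^{a''}_d-\wT^{a'}_d=\sum_{1\le r<d/d_0}\wT^{a'}_{d-rd_0}\cdot[z^{r\de}]f_a^{|h|}.
\end{equation}
All terms are nonnegative, so any jump has the sign of $h$. The sum is empty unless $d_0<d$, and $d_0=d$ is excluded by $\rho\ne0$. Assume then that $d_0<d$.

If $a>\tau^4$, the term $r=1$ is positive by Theorem~\ref{thm:B}. Now let $a=\beta_k$, so that $\de=\ga_k$. If $\wT^{a'}_d=0$, there is a jump exactly when $\wT^{a''}_d\ne0$. If $\wT^{a'}_d\ne0$, then $m$ lies in the triangle belonging to $a'$. By \eqref{eq:slices} so does $m-\ga_k$, and the term $r=1$ is again positive by Theorem~\ref{thm:B}.
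\end{proof}

\subsection{Monotonicity}\label{sec:mono}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
We first compare $\T^a_d$ with $\wT^a_d$. The orbit multiplicity changes only in Cases 1 and 2 above. In Case 1 it changes from $rq$ to $rp$, and $\T^a_d$ does not decrease by \eqref{eq:pathjump}. In Case 2 it drops from $i$ to $j$ while $\wT^a_d$ stays the same. So $\T^a_d$ decreases exactly at the downward jumps of $\wT^a_d$.

Note that $\frac{\tau^4+1}3=\tau^2=2.618\ldots$ and $\frac{\beta_k+1}3=\frac{g_k}{g_{k-1}}$. By Theorem~\ref{thm:C}, monotonicity fails if and only if there is a coprime pair $(d_0,q_0)$ with
\[
d_0<d,\qquad0<3\rho<q_0,\qquad\rho=dq_0\bmod d_0,
\]
such that either $d_0/q_0>\tau^2$, or $(d_0,q_0)=(g_k,g_{k-1})$ with $k\geq0$ and $\wT_d^{\beta_k^-}\ne0$. In particular $q_0\ge4$.

For $d\le18$ the candidates are the following pairs, and each requires $\rho=1$. The second row is the least $d>d_0$ with $\rho=1$.
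\begin{center}\small
\begin{tabular}{c|c|c|c|c|c|c|c|c|c}
$(d_0,q_0)$&(11,4)&(13,4)&(15,4)&(17,4)&(13,5)&(14,5)&(16,5)&(17,5)&(17,6)\\ \hline
$d$&14&23&19&30&21&17&29&24&20
\end{tabular}
\end{center}
So among $d\le18$, monotonicity fails exactly for $d=14$ and $d=17$.

For $d\ge19$ we exhibit a pair. There are three infinite families:
\begin{itemize}
\item $(3q-1,q)$ with $q\ge4$ gives $\rho=1$ for $d=3q+2$, $6q+1$ and $9q$;
\item $(3q-1,q)$ with $q\ge7$ gives $\rho=2$ for $d=6q+4$ and $9q+3$;
\item $(3q+1,q)$ with $q\ge7$ gives $\rho=2$ for $d=9q-3$.
\end{itemize}
These cover all $d\ge19$ except fifteen values, which are handled by the following pairs.
\begin{center}\small
\begin{tabular}{c|ccccccccccccccc}
$d$&19&21&22&24&27&28&30&33&34&39&40&42&48&51&57\\ \hline
$d_0$&15&13&19&19&23&25&17&23&15&31&31&19&41&29&31\\
$q_0$&4&5&7&4&6&9&4&7&4&4&7&5&6&4&6
\end{tabular}
\end{center}
All have $d_0/q_0>\tau^2$, except for $d=21$, where $a=\beta_3=\frac{34}5$. In that case $m=(54,8)$ and $I_m=(6,\frac{55}8)$ contains $(\beta_2,\beta_3)$, so $\wT^{\beta_3^-}_{21}\ne0$ by Theorem~\ref{thm:B}.
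\end{proof}

\subsection{Examples}\label{sec:examples}

\begin{example}
For $a>3d-1$ there is a single $a$-chain, and $\T^a_d=\mu_{(3d-1,1)}$. This gives the combinatorial proof, asked for in \cite[\S6]{MS}, that these counts are positive integers. The first values are $1,1,4,26$. For $d=5$ and $11<a<13$, the chains to $(13,1)$ have steps $(13,2)$, or $(5,1),(8,1)$, or $(2,1),(11,1)$. Formula \eqref{eq:chain} gives
\[
\wT^a_5=13+5\cdot(5\cdot4)+2\cdot(2\cdot26)=217 .
\]
The partial sums $13,113,217$ agree with the table in \cite[\S7.1]{MS}.
\end{example}

\begin{example}
The polynomial $W_3=K_{(13,2)}W_2$ has coefficients $4$, $9$, $52$ at $(7,1)$, $(20,3)$, $(28,4)$. By Theorem~\ref{thm:C}, each stays constant for $a>\frac{13}2$ until its exponent leaves $S_a$. Corollary~\ref{cor:edge} then gives $f_7=1+9z^{(21,3)}+\cdots$ and $f_{29/4}=1+13z^{(29,4)}+\cdots$.

For $7<a<\frac{36}5$, four chains to $\Ga^a_{41}=(36,5)$ have nonzero weight. Their steps are
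\[
(2,1),(34,5);\qquad(10,2),(26,4);\qquad(15,3),(21,3);\qquad(2,1),(13,2),(21,3),
\]
and $\wT^a_{14}=20+210+90+72=392$. The next jump is at $a=\frac{29}4$, where \eqref{eq:jump} gives a drop of $4\cdot13$. The orbit has multiplicity $5$ there, so $\T^a_{14}$ falls from $392/5$ to $68$.
\end{example}

\begin{example}
For $d=47$ and $m=(122,18)$, the interval $I_m=(\frac{122}{19},\frac{41}6)$ contains $(\beta_2,\beta_3)$, and its right endpoint lies inside $(\beta_3,\beta_4)$. By Theorem~\ref{thm:B} and \eqref{eq:interval}, $\T^a_{47}$ is positive on $(\frac{13}2,\frac{34}5)$ and vanishes on $(\frac{34}5,\frac{89}{13})$.
\end{example}

\begin{example}\label{ex:P3}
The recursion \eqref{eq:rec} holds in all dimensions, with the lattice path of \cite[\S5.1]{MS}. For $\CP^3$ its right side is $(d!)^{-4}$. For an ellipsoid with area factors close to $(1,\,1.1,\,2.1)$ we have $\Ga_3=(2,1,0)$, $\Ga_7=(3,3,1)$ and $\Ga_{11}=(5,4,2)$. Hence $\wT_1=2$, and
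\[
\wT_2=36\Big(\frac1{16}-\frac1{24}\Big)=\frac34,\qquad
\wT_3=5760\Big(\frac1{1296}-\frac1{1920}-\frac1{3240}\Big)=-\frac13 .
\]
So neither the integrality nor the positivity in Theorem~\ref{thm:A} extends to dimension six.
\end{example}

\end{document}
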